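\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Critical norms for Cahn-Hilliard equations]{Blow-up of critical norms for supercritical Cahn-Hilliard equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the analogue of the Escauriaza-Seregin-\v Sver\'ak criterion for Cahn-Hilliard systems and for defocusing parabolic equations of any order, integer or not, with polynomial potentials of any degree and in any dimension. At a first singular time $T$, every critical Besov norm with finite summation index $q$ tends to infinity at least like $|\log(T-t)|^{1/q}$, and the limit profile has infinite norm. Spaces built on $L^\infty$ are included, and no a priori bound is assumed. These results follow from an estimate of the maximum of the solution by a critical norm of negative regularity taken at the same instant.
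\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be either $\R^d$ or the torus $(\R/2\pi\mathbb{Z})^d$, and let $\Lambda=(-\Delta)^{1/2}$. We study the system
\begin{equation*}
\tag{CH}
\left\{\begin{array}{rcl}
\partial_t u&=&-\Lambda^{2\kappa}\bigl(\Lambda^{2m}u+f(u)\bigr),\\
u|_{t=0}&=&u_0,
\end{array}\right.
\end{equation*}
where $u(x,t)\in\R^\ell$, and $m>0$, $\kappa\geq0$ are real numbers. The nonlinearity is $f=\nabla F$, with
\begin{equation}\label{eq:F}
F=\sum_{i=2}^{p+1}F_i,\qquad F_{p+1}(z)>0\ \text{ for }z\neq0.
\end{equation}
Here $p\geq3$ is an odd integer and $F_i$ is a real homogeneous polynomial of degree $i$. No convexity is required. For $m=\kappa=1$ this is the Cahn-Hilliard equation, with one or several components. For $\kappa=0$ it includes the defocusing equations $\partial_tu+(-\Delta)^mu+|u|^{p-1}u=0$. Non integer exponents give the fractional versions of both.

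The system is the gradient flow, for the $\dot H^{-\kappa}$ metric, of the energy
$$
\mathcal{E}(u)=\frac12\int_\Omega|\Lambda^mu|^2\,dx+\int_\Omega F(u)\,dx .
$$
Its leading part is invariant under $u\mapsto\lambda^au(\lambda x,\lambda^\beta t)$, where
$$
a=\frac{2m}{p-1},\qquad \beta=2m+2\kappa .
$$
The critical Sobolev and Lebesgue exponents are therefore $s_c=d/2-a$ and $q_c=d/a$. We are interested in the supercritical range $s_c>m$, or equivalently $q_c>p+1$, in which the energy does not control small scales. For $m=1$ and $d=3$ this means $p\geq7$.

For the scalar Cahn-Hilliard equation with a pure power, blow-up is excluded in \cite{AG} when $s_c\leq 1$. In low dimensions, the lower bound on $f'$ which holds in the scalar case gives further a priori estimates. These too become supercritical when $d$ and $p$ are large, and they are not available for general systems. We refer to \cite{AG} and to the appendix of \cite{Gal} for the regularity problem for supercritical equations of higher order. The local theory in critical spaces is due to J.~Pr\"uss, G.~Simonett and M.~Wilke \cite{PSW}; see \cite{BCGKW} for its recent stochastic counterpart. To continue a solution, the general theory needs an orbit which is relatively compact in the critical space, or a bound with some integrability in time (see \cite[Section 2.1]{PSW}). It leaves open the endpoint question: can a solution become singular while a critical norm stays bounded?

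For the Navier-Stokes equations, L.~Escauriaza, G.~Seregin and V.~\v Sver\'ak \cite{ESS} proved that the $L^3$ norm is unbounded at a singularity. It was later shown to tend to infinity \cite{Ser}, with a triple logarithmic rate along a sequence of times \cite{Tao}, and Besov norms were treated in \cite{CP,GKP,Alb}. For the supercritical focusing heat equation, the corresponding results are those of H.~Miura and J.~Takahashi \cite{MT1,MT2}, made quantitative in \cite{BMT}. For dispersive equations, see \cite{MR,KV,KM}. The parabolic proofs use tools which belong to local operators of order two, above all backward uniqueness for the heat operator in exterior regions. To our knowledge, no result of this kind has been obtained for supercritical equations of Cahn-Hilliard type.

We answer the endpoint question for the whole family (CH). By a \emph{smooth solution} on $[0,T)$ we mean a solution which belongs to $C^1([0,T);W^{n,1}(\Omega))$ for every $n$. Any datum in $\bigcap_nW^{n,1}$ generates a unique maximal smooth solution; this covers smooth periodic data and Schwartz data. If the maximal time $T$ is finite, we say that $u$ \emph{blows up at} $T$. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$.

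\begin{definition}
Fix a smooth radial function $0\leq\chi\leq1$, equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$. Let $S_N$ be the Fourier multiplier with symbol $\chi(\xi/N)$, and put $\Delta_0=S_1$ and $\Delta_j=S_{2^j}-S_{2^{j-1}}$ for $j\geq1$. The Besov norms are given by
$$
\|g\|_{B^s_{r,q}}^q=\sum_{j\geq0}2^{jsq}\|\Delta_jg\|_r^q .
$$
\end{definition}

A constant is called \emph{structural} if it depends only on $d$, $\ell$, $m$, $\kappa$ and $F$. Our main result is the following.

\begin{thm}\label{th:rate}
There is a structural constant $c>0$ such that, for any smooth solution of {\rm(CH)} which blows up at $T$ and any $1\leq q<\infty$,
\begin{equation}\label{eq:rate}
\liminf_{t\to T}\ \frac{\|u(t)\|_{B^{-a}_{\infty,q}}}{|\log(T-t)|^{1/q}}\geq c .
\end{equation}
\end{thm}

By Bernstein's inequality, $B^{-a}_{\infty,q}$ contains each of the critical spaces $B^{d/r-a}_{r,q}$, $1\leq r\leq\infty$, so the lower bound holds in all of them. Moreover $H^{s_c}=B^{s_c}_{2,2}$, and $L^{q_c}\subset B^0_{q_c,q_c}$ when $q_c\geq2$. In the supercritical range we thus obtain, for all $t$ close to $T$ and another structural $c>0$,
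$$
\|u(t)\|_{H^{s_c}}^2\geq c\,|\log(T-t)|,\qquad
\int_\Omega|u(x,t)|^{q_c}\,dx\geq c\,|\log(T-t)| .
$$
We do not address the existence of singular solutions. For the Cahn-Hilliard equation, any blow-up at the self-similar rate has exactly the growth in \eqref{eq:rate}; see Remark \ref{rem:sharp}.

The singularity can also be detected from the final profile alone.

\begin{thm}\label{th:profile}
There is a structural constant $\delta>0$ with the following property. If a smooth solution blows up at $T$, then $u(T)=\lim_{t\to T}u(t)$ exists in $L^2$, and
$$
\liminf_{n\to\infty}\ \frac1n\sum_{j=0}^n2^{-aj}\|\Delta_ju(T)\|_\infty\geq\delta .
$$
In particular, $u(T)$ belongs to no space $B^{-a}_{\infty,q}$ with $q<\infty$.
\end{thm}

Both statements come from an estimate at a fixed time.

\begin{thm}\label{th:bound}
There is a structural constant $\delta>0$ with the following property. Let $u$ be a smooth solution on $[0,T)$, with $T<\infty$. There exist $T_1<T$ and $n_0\geq1$ such that, for all $t\in[T_1,T)$ and all integers $n\geq n_0$,
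\begin{equation}\label{eq:implication}
\sum_{j=0}^n2^{-aj}\|\Delta_ju(t)\|_\infty\leq\delta n
\quad\Longrightarrow\quad \|u(t)\|_\infty\leq2^{an}.
\end{equation}
Consequently, for $t\in[T_1,T)$ and $1\leq q<\infty$,
\begin{equation}\label{eq:exp}
\|u(t)\|_\infty\leq 2^{a(n_0+1)}\exp\Bigl(C^q\|u(t)\|^q_{B^{-a}_{\infty,q}}\Bigr),
\end{equation}
where $C$ is structural.
\end{thm}

The proof shows that $n_0$ depends on the solution only through $T$ and the norm of $u(T_0)$ in $L^1\cap L^{p+1}\cap H^m$, where $T_0=\max(0,T-\tau_0)$ and $\tau_0>0$ is structural.

Let us describe the argument. At each frequency $N$, we solve a truncated equation backward from time $t$ and subtract the result from $u$. The remainder is controlled backward in time by logarithmic convexity and the monotonicity of a Dirichlet quotient, a method which goes back to \cite{AN,BT}. This is where the sign of $F_{p+1}$ matters. The method needs the final value to be small in a Hilbert norm, whereas we only have information in $L^\infty$. We therefore also estimate the remainder in a critical norm built on $L^1$, and interpolate. Interpolation of this kind, between a negative Besov norm and a critical norm of low integrability, was used for the Navier-Stokes equations by J.-Y.~Chemin and F.~Planchon \cite{CP}. Here the $L^1$ norm of the nonlinear terms is linear in the energy, so the resulting inequality between two scales is linear. It holds whatever the size of the solution, and no localization in space is needed.

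We end this section with notation and standard estimates. The letter $C$ and the symbol $\lesssim$ refer to structural constants. Constants $C_u$ may also depend on the solution, but not on time or frequency. We set
$$
k=d+1,\qquad \nu=2\kappa/\beta<1,\qquad \|g\|_H=\|\Lambda^{-\kappa}g\|_2 ,
$$
and denote by $\langle\cdot,\cdot\rangle$ the scalar product associated with $\|\cdot\|_H$. On a torus and for $\kappa>0$, this norm is only applied to functions with zero mean.

For $\gamma\geq0$, the symbols $|\xi|^\gamma\chi(\xi)$, $|\xi|^\gamma e^{-|\xi|^\beta}$ and $\xi^\alpha e^{-|\xi|^\beta}$ have integrable kernels, as a dyadic decomposition shows. Thus, for $1\leq r\leq\infty$ and $n\geq0$,
\begin{equation}\label{eq:heat}
\|\Lambda^{2\kappa}e^{-t\Lambda^\beta}g\|_r\lesssim t^{-\nu}\|g\|_r,\qquad
\|\nabla^ne^{-t\Lambda^\beta}g\|_r\leq C_n t^{-n/\beta}\|g\|_r .
\end{equation}
If $g$ has its spectrum in $|\xi|\lesssim N$, with $N\geq1$, then Bernstein's inequalities give $\|g\|_\infty\lesssim N^d\|g\|_1$, and the operators $\Lambda^\gamma$ and $\nabla^k$ cost factors $N^\gamma$ and $N^k$ in every $L^r$. We shall also use
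\begin{equation}\label{eq:moser}
\|(1-S_N)g\|_1\lesssim N^{-k}\|\nabla^kg\|_1,\qquad
\|\nabla^k(\nabla F_i(g))\|_1\lesssim\|g\|_\infty^{i-2}\|\nabla^kg\|_1 .
\end{equation}
The second bound follows from Leibniz' rule and the inequalities $\|\nabla^jg\|_{k/j}\lesssim\|g\|_\infty^{1-j/k}\|\nabla^kg\|_1^{j/k}$ of \cite{Nir}, and it holds for any order of derivation. By periodization and scaling, all these estimates are uniform on tori of period at least $2\pi$.

The local theory mentioned above is a contraction argument in the algebra $W^{k,1}$, based on \eqref{eq:heat}. By \eqref{eq:moser} and Gronwall's lemma, a smooth solution can be continued as long as it remains bounded. Duhamel's formula in $L^\infty$ keeps it bounded, after time $t$, during a time comparable to $(1+\|u(t)\|_\infty)^{-(p-1)/(1-\nu)}$. Since $(p-1)/(1-\nu)=\beta/a$, blow-up at $T$ implies
\begin{equation}\label{eq:leray}
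1+\|u(t)\|_\infty\gtrsim(T-t)^{-a/\beta}.
\end{equation}

\section{From a gain between two scales to the blow-up rate}

We first reduce everything to \eqref{eq:implication}. Let $B=\|u(t)\|_{B^{-a}_{\infty,q}}$. By H\"older's inequality, the sum in \eqref{eq:implication} is at most $2n^{1-1/q}B$. Hence \eqref{eq:implication} applies with the least integer $n\geq\max(n_0,(2B/\delta)^q)$, and this gives \eqref{eq:exp}. Comparing \eqref{eq:exp} with \eqref{eq:leray}, and using $a<\beta$, we get Theorem \ref{th:rate} with $c=a/(\beta C)$.

The existence of $u(T)$ is part of Lemma \ref{lem:energy} below. Each $\Delta_ju(t)$ then converges uniformly as $t\to T$. Suppose that $\sum_{j\leq n}2^{-aj}\|\Delta_ju(T)\|_\infty<\delta n$ for one $n\geq n_0$. The same inequality holds at all times close to $T$, so $u$ is bounded by \eqref{eq:implication} and does not blow up. This proves Theorem \ref{th:profile}.

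From now on, $u$ is a smooth solution on $[0,T)$ with $T<\infty$. The next lemma contains the only a priori bounds we need.

\begin{lemma}\label{lem:energy}
There is a structural $\tau_0>0$ such that, if $T_0=\max(0,T-\tau_0)$, then
$$
\|u(t)\|_1+\|u(t)\|_2+\|u(t)-u(s)\|_H\leq C_u\qquad\text{for } s,t\in[T_0,T).
$$
Moreover, $u(t)$ converges in $L^2$ as $t\to T$.
\end{lemma}

\begin{proof}
Let $D(t)=\int_{T_0}^t\|\partial_tu\|_H^2$. Then $\mathcal{E}(u(t))+D(t)=\mathcal{E}(u(T_0))$, and $\|u(t)-u(s)\|_H^2\leq(t-s)D(t)$ for $T_0\leq s\leq t$. By \eqref{eq:F}, $F(z)\geq c|z|^{p+1}-C|z|^2$. We apply the inequality
\begin{equation}\label{eq:interp}
\|g\|_2^2\leq\e\|\Lambda^mg\|_2^2+C_\e\|g\|_H^2
\end{equation}
to $g=u(t)-u(T_0)$, and obtain
$$
D(t)+\tfrac14\|\Lambda^mu(t)\|_2^2+c\|u(t)\|_{p+1}^{p+1}\leq C_u+C\tau_0D(t).
$$
For small $\tau_0$, the left-hand side is therefore bounded. The bounds in $H$ and $L^2$ and the convergence in $L^2$ follow, using \eqref{eq:interp} again. Finally $|f(z)|\lesssim|z|+|z|^{p+1}$, so \eqref{eq:heat} gives
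$$
\|u(t)\|_1\leq C_u+C\tau_0^{1-\nu}\sup_{T_0\leq s\leq t}\|u(s)\|_1 .
$$
The last term is absorbed if $\tau_0$ is small.
\end{proof}

We set $T_1=(T_0+T)/2$ and fix $t_*\in[T_1,T)$. All estimates below are uniform in $t_*$. The letters $N$, $L$, $K$, $R$ denote powers of $2$ which are at least $1$. Let
$$
I_N=[t_*-N^{-\beta},t_*],\qquad \sigma(N)=N^{-a}\bigl(1+\|S_Nu(t_*)\|_\infty\bigr).
$$
We call $N$ \emph{admissible} if $N^{-\beta}\leq T_1-T_0$ and $\sigma(N)\leq\sigma_0$, where the structural constant $\sigma_0\in(0,1]$ is given by Lemma \ref{lem:trunc} below. By that lemma, the backward problem
\begin{equation}\label{eq:v}
\partial_tv_N+\Lambda^\beta v_N+\Lambda^{2\kappa}S_Nf(v_N)=0,\qquad v_N(t_*)=S_Nu(t_*),
\end{equation}
then has a unique solution on $I_N$ with spectrum in $|\xi|\leq2N$. We put $w_N=u-v_N$ and define
\begin{multline}\label{eq:Y}
Y(N)=N^{d-a}\Bigl(N^{-k}\|\nabla^kS_Nu(t_*)\|_1+\sup_{I_N}\|w_N\|_1\Bigr)\\
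+N^{d+2\kappa-2a}\sup_{I_N}\|w_N\|_H^2 .
\end{multline}
Each term is scale invariant. It is essential that the Hilbert norm be squared and that the $L^1$ norms not be. Theorem \ref{th:bound} rests on the following proposition.

\begin{prop}\label{prop:key}
There are structural constants $A>0$, $K\geq2$, $R\geq 2$ and $\eta\in(0,\sigma_0]$ such that the following holds.
\begin{enumerate}
\item[(i)] If $N$ is admissible, then $Y(N)\leq C_uN^A$.
\item[(ii)] If $N$ and $LN$ are admissible, then $Y(LN)\leq L^AY(N)$.
\item[(iii)] If $N^{-\beta}\leq T_1-T_0$ and
\begin{equation}\label{eq:small}
1+\|S_{LN}u(t_*)\|_\infty\leq\eta N^a\qquad\text{for }L\in\{1,K,R\},
\end{equation}
then $N$ and $KN$ are admissible, and $Y(KN)\leq K^{-a-\frac12}\,Y(N)$.
\end{enumerate}
\end{prop}

Note that (iii) requires no bound on $Y(N)$. Let us admit the proposition and prove \eqref{eq:implication} at time $t_*$.

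Write $K=2^J$, $\max(K,R)=2^{J'}$, $\gamma=a+\frac12$ and $Y_j=Y(2^j)$. Let $j_0\geq 0$ be the least integer with $2^{-\beta j_0}\leq T_1-T_0$. We call an integer $j$ \emph{quiet} if $j\geq j_0$ and
\begin{equation}\label{eq:quiet}
1+\sum_{i=0}^{j+J'}\|\Delta_iu(t_*)\|_\infty\leq\eta\,2^{aj}.
\end{equation}
In that case (iii) applies to $N=2^j$. Let $\mathcal{N}(j)$ be the number of integers in $[0,j]$ which are not quiet. We claim that
\begin{equation}\label{eq:chain}
2^{\gamma j}Y_j\leq C_u\,2^{(A+\gamma)\mathcal{N}(j)}\qquad\text{for every quiet }j.
\end{equation}
Indeed, let $j_1$ be the least quiet integer, and let $j_{l+1}$ be the least quiet integer which is at least $j_l+J$. By (i), $2^{\gamma j_1}Y_{j_1}\leq C_u2^{(A+\gamma)j_1}$. By (iii) and then (ii),
$$
2^{\gamma j_{l+1}}Y_{j_{l+1}}\leq2^{(A+\gamma)(j_{l+1}-j_l-J)}\,2^{\gamma j_l}Y_{j_l}.
$$
No integer of $[0,j_1)$ or of $[j_l+J,j_{l+1})$ is quiet, so \eqref{eq:chain} holds for each $j_l$. Any other quiet integer lies in some interval $(j_l,j_l+J)$, and one more use of (ii) proves the claim.

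Next, let $j$ be quiet and $i>j$. We split $u(t_*)=S_{2^j}u(t_*)+w_{2^j}(t_*)$ and use the first bound in \eqref{eq:moser}. This gives $\|\Delta_iu(t_*)\|_1\lesssim2^{j(a-d)}Y_j$. By Bernstein's inequality and \eqref{eq:chain},
\begin{equation}\label{eq:block}
\|\Delta_iu(t_*)\|_\infty\lesssim 2^{d(i-j)}2^{aj}Y_j\leq C_u\,2^{-\frac i2+(d+1)(i-j)+(A+\gamma)\mathcal{N}(j)}.
\end{equation}

Now assume the hypothesis of \eqref{eq:implication}. Exchanging the order of summation, we find
$$
\sum_{j=0}^{n-J'}2^{-aj}\Bigl(1+\sum_{i=0}^{j+J'}\|\Delta_iu(t_*)\|_\infty\Bigr)\lesssim1+\delta n .
$$
Each $j$ which violates \eqref{eq:quiet} contributes at least $\eta$ to this sum. Hence $\mathcal{N}(n)\leq j_0+J'+C(1+\delta n)$. Let $A'=A+\gamma+d+1$. We choose a small structural $\delta\leq1$, and then $n_0\geq j_0+4$ large, so that
\begin{equation}\label{eq:few}
A'\mathcal{N}(n)\leq n/8 .
\end{equation}

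We show by induction that every $j>n$ is quiet. Suppose that all integers in $(n,j)$ are quiet, so that $\mathcal{N}(j-1)=\mathcal{N}(n)$. Let $n/2\leq i\leq j+J'$. The $\mathcal{N}(n)+1$ integers immediately below $\min(i,j)$ are nonnegative, and one of them, say $j'$, is quiet. We have $0<i-j'\leq\mathcal{N}(n)+J'+1$. Applying \eqref{eq:block} with $j'$, and then \eqref{eq:few}, we get
$$
\|\Delta_iu(t_*)\|_\infty\leq C_u\,2^{-\frac i2+\frac n8}\leq C_u\,2^{-\frac i4}.
$$
For $i<n/2$ we use the hypothesis of \eqref{eq:implication} directly. Altogether, if $n_0$ is large enough,
$$
1+\sum_{i=0}^{j+J'}\|\Delta_iu(t_*)\|_\infty\leq C_u+n\,2^{an/2}\leq\eta\,2^{an}.
$$
Thus $j$ is quiet, and the induction continues. Letting $j\to\infty$ in the last inequality gives $\|u(t_*)\|_\infty\leq2^{an}$. This proves Theorem \ref{th:bound}.\qed

\medbreak
We turn to Proposition \ref{prop:key}. When $N$ is given, it is convenient to replace $u$ by $N^{-a}u(x/N,t_*+N^{-\beta}t)$. This function solves (CH) on $N\Omega$, with the potential
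\begin{equation}\label{eq:Fmu}
\sum_{i=2}^{p+1}\mu^{p+1-i}F_i,\qquad\mu=N^{-a}\leq1 .
\end{equation}
We call these the \emph{normalized variables}, and keep the letters $u$, $F$, $f$. In these variables $t_*=0$ and the frequency $LN$ becomes $L$. The number $Y(LN)$ becomes $Y(L)$, and $\sigma(LN)=L^{-a}(\mu+\|S_Lu(0)\|_\infty)$. Structural constants do not depend on $\mu$ or on the period.

\begin{lemma}\label{lem:trunc}
There is a structural $\sigma_0\in(0,1]$ such that, if $\sigma=\sigma(N)\leq\sigma_0$, then \eqref{eq:v} has a unique solution in $C^1(I_N;L^1)$ with spectrum in $|\xi|\leq2N$. In normalized variables, this solution $v=v_1$ and the error
$$
\rho=-\Lambda^{2\kappa}(1-S_1)f(v)
$$
satisfy, for $t\in[-1,0]$ and $1\leq r\leq\infty$,
\begin{gather}
\|v(t)\|_r+\|\partial_tv(t)\|_r\lesssim\|v(0)\|_r,\qquad\|\nabla^kv(t)\|_1\lesssim\|\nabla^kv(0)\|_1,\label{eq:vbound}\\
\|\rho(t)\|_1+\|\rho(t)\|_H^2\lesssim\sigma^2\|\nabla^kv(0)\|_1 .\label{eq:rho}
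\end{gather}
\end{lemma}

\begin{proof}
In normalized variables, \eqref{eq:v} is an ordinary differential equation, with a polynomial vector field, in the Banach space of $L^1$ functions with spectrum in $|\xi|\leq2$. As long as $\|v\|_\infty\leq1$, we have $|f(v)|\lesssim|v|$ and hence $\|\partial_tv\|_r\lesssim\|v\|_r$. Since $\|v(0)\|_\infty\leq\sigma$, Gronwall's lemma gives existence on $[-1,0]$ and the first bound in \eqref{eq:vbound} when $\sigma_0$ is small.

Now $\mu+\|v\|_\infty\lesssim\sigma$. By \eqref{eq:moser} and \eqref{eq:Fmu}, $\|\nabla^kf(v)\|_1\lesssim\sigma^{p-1}\|\nabla^kv\|_1$, and Gronwall's lemma gives the second bound in \eqref{eq:vbound}. The function $g=(1-S_1)f(v)$ has its spectrum in $|\xi|\leq2p$. It satisfies $\|g\|_\infty\lesssim1$ and $\|g\|_1\lesssim\sigma^{p-1}\|\nabla^kv(0)\|_1$. Since $\|\rho\|_1\lesssim\|g\|_1$, $\|\rho\|_H^2\lesssim\|g\|_1\|g\|_\infty$ and $p\geq3$, we obtain \eqref{eq:rho}.
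\end{proof}

To prove (i) we use the original variables. By Lemma \ref{lem:trunc}, we have $\|v_N\|_r\lesssim\|u(t_*)\|_r$ and $\|v_N\|_\infty\lesssim N^a$ on $I_N$. Hence $|f(v_N)|\lesssim N^{2m}|v_N|$ and $\|\partial_tv_N\|_H\lesssim N^{2m+\kappa}\|u(t_*)\|_2$. We write
$$
w_N(t)=\bigl(u(t)-u(t_*)\bigr)+(1-S_N)u(t_*)+\bigl(v_N(t_*)-v_N(t)\bigr).
$$
As $I_N$ has length $N^{-2m-2\kappa}$, Lemma \ref{lem:energy} shows that $\|w_N\|_1+\|w_N\|_H\leq C_u$. Therefore $Y(N)\leq C_uN^{d+2\kappa}$, which is (i) for any $A\geq d+2\kappa$.

For (ii), we compare two truncated flows.

\begin{lemma}\label{lem:compare}
Let $N$ and $LN$ be admissible, with $L\geq2$. In normalized variables, $z=v_L-v_1$ satisfies, for $X=L^1$ and for $X=H$,
$$
\sup_{I_L}\|z\|_X\lesssim\|w_1(0)\|_X+\sup_{I_1}\|\rho\|_X .
$$
\end{lemma}

\begin{proof}
Since $S_LS_1=S_1$, we have $z(0)=S_Lw_1(0)$ and
$$
\partial_tz+\Lambda^\beta z=-\Lambda^{2\kappa}S_L\bigl(f(v_L)-f(v_1)\bigr)+S_L\rho .
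$$
On $I_L$ we have $|v_1|+|v_L|\lesssim L^a$, so $|f(v_L)-f(v_1)|\lesssim L^{2m}|z|$. The first term on the right is thus bounded by $CL^\beta\|z\|_1$ in $L^1$. As $z$ has its spectrum in $|\xi|\leq2L$, the same term is bounded in $H$ by $CL^{\kappa+2m}\|z\|_2\lesssim L^\beta\|z\|_H$. In both cases $\|\partial_tz\|_X\lesssim L^\beta\|z\|_X+\|\rho\|_X$. We conclude by Gronwall's lemma, since $I_L$ has length $L^{-\beta}$.
\end{proof}

Since $w_L=w_1-z$, this lemma and \eqref{eq:rho} give $\|w_L\|_1+\|w_L\|_H^2\lesssim Y(1)$ on $I_L$. Also $S_Lu(0)=S_1u(0)+S_Lw_1(0)$, so $L^{-k}\|\nabla^kS_Lu(0)\|_1\lesssim Y(1)$. Hence $Y(L)\lesssim L^{d+2\kappa}Y(1)$ for $L\geq2$, and (ii) holds for $A$ large. Statement (iii) is proved in the next section.

\section{The gain between two scales}

We use normalized variables throughout the proof, and write $v=v_1$, $w=w_1$ and $Y=Y(1)$. On $[-1,0]$,
\begin{equation}\label{eq:w}
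\partial_tw=-\mathcal{A}+\rho,\qquad\mathcal{A}=\Lambda^{2\kappa}\bigl(\Lambda^{2m}w+f(v+w)-f(v)\bigr).
\end{equation}
The spectrum of $w(0)$ lies in $|\xi|\geq1$, and the right-hand side of \eqref{eq:w} is continuous in $H$. Thus $w$ is $C^1$ for the norm of $H$, which justifies the computations below.

\subsection{A backward bound for the relative energy}

Set
$$
M(t)=\|w(t)\|_H^2,\qquad W(t)=\frac12\|\Lambda^mw(t)\|_2^2+\int F_{p+1}(w(t))\,dx .
$$
By the definition of $Y$, by \eqref{eq:interp} and by \eqref{eq:F}, we have on $[-1,0]$
\begin{equation}\label{eq:basic}
M\leq Y,\qquad\|w\|_1\leq Y,\qquad\int\bigl(|w|^2+|w|^{p+1}\bigr)\,dx\lesssim M+W .
\end{equation}

\begin{prop}\label{prop:backward}
For every $\e>0$ there are $R\geq2$ and $\eta\in(0,\min(\e,\sigma_0)]$, depending only on $\e$ and on structural quantities, such that
$$
\mu+\|S_1u(0)\|_\infty\leq\eta\quad\text{and}\quad\|S_Ru(0)\|_\infty\leq\eta
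$$
imply $M+W\leq\e Y$ on $[-\frac14,0]$.
\end{prop}

\begin{proof}
If $Y=0$ then $w=0$, so we assume $Y>0$. We also assume that $\eta$ is below a small structural constant. Define $G$ by
$$
F(v+w)-F(v)-f(v)\cdot w=F_{p+1}(w)+G(v,w).
$$
By \eqref{eq:Fmu}, $G$ is a homogeneous polynomial of degree $p+1$ in $(\mu,v,w)$. Each of its monomials has degree between $2$ and $p$ in $w$. By \eqref{eq:vbound}, $\mu+|v|+|\partial_tv|\lesssim\eta$. Hence, by \eqref{eq:basic},
\begin{equation}\label{eq:G}
\int\bigl(|G|+|w\cdot\nabla_wG|+|\partial_tv\cdot\nabla_vG|\bigr)\,dx\lesssim\eta(Y+W).
\end{equation}
We introduce
\begin{gather*}
E=W+\int G(v,w)\,dx,\qquad P=\langle\mathcal{A},w\rangle,\\
P_0=\|\Lambda^mw\|_2^2+(p+1)\int F_{p+1}(w)\,dx .
\end{gather*}
Euler's identity gives $P=P_0+\int w\cdot\nabla_wG\,dx$. Since $F_{p+1}\geq0$, we obtain
\begin{equation}\label{eq:compare}
2W\leq P_0\leq(p+1)W,\qquad|E-W|+|P-P_0|\lesssim\eta(Y+W).
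\end{equation}
From \eqref{eq:w},
$$
M'=-2P+2\langle\rho,w\rangle,\qquad
E'=-\|\mathcal{A}\|_H^2+\langle\mathcal{A},\rho\rangle+\int\partial_tv\cdot\nabla_vG\,dx .
$$
By \eqref{eq:rho}, $\|\rho\|_H^2\lesssim\eta^2Y$. Young's inequality and \eqref{eq:G} then give
\begin{equation}\label{eq:ode}
|M'+2P|\lesssim\eta Y,\qquad E'\leq-(1-\eta)\|\mathcal{A}\|_H^2+C\eta(Y+W).
\end{equation}
In particular, by \eqref{eq:compare},
\begin{equation}\label{eq:dissip}
M'+W\leq C\eta Y .
\end{equation}

We first bound the energy. Integrating \eqref{eq:dissip} gives $\int_{-1}^0W\,dt\lesssim Y$, so $W(s)\lesssim Y$ at some time $s\in[-1,-\frac12]$. By \eqref{eq:compare}, $E+Y$ is comparable to $W+Y$, and by \eqref{eq:ode}, $(E+Y)'\leq C\eta(E+Y)$. It follows that
\begin{equation}\label{eq:Wbound}
W\lesssim Y\qquad\text{on }[-\tfrac12,0].
\end{equation}
On this interval, $E$, $P$ and $P_0$ are therefore $O(Y)$, and all the errors in \eqref{eq:compare} and \eqref{eq:ode} are $O(\eta Y)$.

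We next show that $M(0)$ is a small multiple of $Y$. The function $S_Rw(0)=S_Ru(0)-S_1u(0)$ has its spectrum in $|\xi|\geq1$, and it is bounded by $2\eta$. Thus
$$
\|S_Rw(0)\|_H^2\leq\|S_Rw(0)\|_\infty\|S_Rw(0)\|_1\lesssim\eta Y .
$$
On the other hand, $\|(1-S_R)w(0)\|_H^2\leq R^{-\beta}\|\Lambda^mw(0)\|_2^2$. With \eqref{eq:Wbound}, we get
\begin{equation}\label{eq:final}
M(0)\lesssim(\eta+R^{-\beta})Y .
\end{equation}

To carry this bound backward, consider on $[-\frac12,0]$ the quotient
$$
Q=E/\widetilde M,\qquad\widetilde M=M+\eta^{1/2}Y .
$$
The Cauchy-Schwarz inequality gives $P^2\leq\|\mathcal{A}\|_H^2\widetilde M$. Hence, by \eqref{eq:ode} and \eqref{eq:compare},
\begin{align*}
\widetilde M^2Q'=E'\widetilde M-EM'&\leq-P^2+2EP+C\eta Y^2\\
&\leq-P_0(P_0-2W)+C\eta Y^2\leq C\eta Y^2 .
\end{align*}
Since $\widetilde M^2\geq\eta Y^2$, this means that $Q'\leq C$. Write $M(-\frac12)=\theta Y$, with $0\leq\theta\leq1$. If $\theta>0$, then $Q(-\frac12)\leq C/\theta$, and so $Q\leq C/\theta$ on $[-\frac12,0]$. Using \eqref{eq:ode} and \eqref{eq:compare} once more,
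$$
(\log\widetilde M)'\geq\frac{-2(p+1)E-C\eta Y}{\widetilde M}\geq-2(p+1)Q-C\geq-\frac C\theta .
$$
We integrate over $[-\frac12,0]$ and use \eqref{eq:final}. The result is
$$
\theta\,e^{-C/\theta}\lesssim\eta^{1/2}+R^{-\beta}.
$$
The left-hand side is positive and increasing for $\theta>0$, and $Y$ has disappeared. Thus $\theta$ is as small as we wish, provided that $\eta$ and $1/R$ are small.

It remains to go forward from time $-\frac12$. By \eqref{eq:dissip},
$$
\sup_{[-\frac12,0]}M+\int_{-1/2}^0W\,dt\lesssim(\theta+\eta)Y .
$$
So $W(s)\lesssim(\theta+\eta)Y$ at some time $s\in[-\frac12,-\frac14]$. Since $E'\leq C\eta Y$ and $|E-W|\lesssim\eta Y$, the same bound holds on $[-\frac14,0]$. The proposition follows.
\end{proof}

\subsection{From the relative energy to a bound at the next scale}

We now prove statement (iii) of Proposition \ref{prop:key}. Let $K\geq2$, with $K^{-\beta}\leq\frac18$, and $\e\in(0,1]$ be parameters, to be fixed at the end. Let $R$ and $\eta\leq\e$ be given by Proposition \ref{prop:backward}. The implicit constants below do not depend on $K$, $\e$, $R$ or $\eta$. Assumption \eqref{eq:small} reads
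$$
\mu+\|S_Lu(0)\|_\infty\leq\eta\qquad\text{for }L\in\{1,K,R\}.
$$
Both frequencies in (iii) are therefore admissible. By Lemma \ref{lem:trunc}, we have $|v|\lesssim\eta$ on $I_1$ and $|v_K|\lesssim\eta$ on $I_K\subset[-\frac18,0]$.

Let $z=v_K-v$. Lemma \ref{lem:compare}, \eqref{eq:rho} and Proposition \ref{prop:backward} give
\begin{equation}\label{eq:z}
\|z\|_1\lesssim Y,\qquad\|z\|_H^2\lesssim\e Y\qquad\text{on }I_K .
\end{equation}
As $w_K=w-z$, this takes care of the Hilbert norm:
\begin{equation}\label{eq:gainH}
\sup_{I_K}\|w_K\|_H^2\lesssim\e Y .
\end{equation}

For the $L^1$ norms, we start from the pointwise bound
$$
|f(v+w)-f(v)|\lesssim\eta|w|+|w|^2+|w|^{p+1}.
$$
By \eqref{eq:basic}, Proposition \ref{prop:backward} and \eqref{eq:rho}, it implies
\begin{equation}\label{eq:source}
\|f(u)-f(v)\|_1+\|\rho\|_1\lesssim\e Y\qquad\text{on }[-\tfrac14,0].
\end{equation}
Let
$$
U(t)=v(t)+e^{-(t+\frac14)\Lambda^\beta}w(-\tfrac14).
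$$
We apply Duhamel's formula to \eqref{eq:w} from time $-\frac14$. Since $\nu<1$, \eqref{eq:heat} and \eqref{eq:source} give $\|u-U\|_1\lesssim\e Y$ on $[-\frac14,0]$. By \eqref{eq:heat}, \eqref{eq:vbound} and \eqref{eq:basic}, we also have $\|\nabla^kU\|_1\lesssim Y$ on $[-\frac18,0]$. Hence, for $t\in I_K$,
\begin{equation}\label{eq:gainhigh}
K^{-k}\|\nabla^kS_Ku(t)\|_1+\|(1-S_K)u(t)\|_1\lesssim(K^{-k}+\e)Y .
\end{equation}

We have $w_K=(1-S_K)u+y$, where $y=S_Ku-v_K$, so only $y$ remains to be estimated. Its spectrum lies in $|\xi|\leq2K$, and
$$
\partial_ty+\Lambda^\beta y=-\Lambda^{2\kappa}S_K\bigl(f(u)-f(v_K)\bigr),\qquad y(0)=0 .
$$
Now $|f(v)-f(v_K)|\lesssim\eta|z|$. By \eqref{eq:z} and \eqref{eq:source}, it follows that $\|f(u)-f(v_K)\|_1\lesssim\e Y$ on $I_K$. Thus $\|\partial_ty\|_1\lesssim K^\beta(\|y\|_1+\e Y)$, and Gronwall's lemma gives
\begin{equation}\label{eq:gainlow}
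\sup_{I_K}\|y\|_1\lesssim\e Y .
\end{equation}

We insert \eqref{eq:gainH}, \eqref{eq:gainhigh} and \eqref{eq:gainlow} in \eqref{eq:Y}. Since $k=d+1$,
$$
Y(K)\leq C\bigl(K^{-a-1}+K^{d+2\kappa}\e\bigr)Y .
$$
We first fix $K$ large, and then $\e$ small, so that the factor in front of $Y$ is at most $K^{-a-\frac12}$. This determines $R$ and $\eta$, which are structural. Proposition \ref{prop:key} is proved, and with it Theorems \ref{th:rate}, \ref{th:profile} and \ref{th:bound}.\qed

\begin{remark}\label{rem:sharp}
Assume that $a<2\kappa$, which is the case when $m=\kappa=1$, and that $u$ blows up with $\|u(t)\|_\infty\leq C_u(T-t)^{-a/\beta}$. Let $t_j=T-2^{-\beta j}$. Since $ap=a+2m<\beta$, Duhamel's formula gives, for $0\leq t_j\leq t$,
$$
\|\Delta_ju(t)\|_\infty\leq C\|u(t_j)\|_\infty+C_u2^{2\kappa j}\int_{t_j}^T(T-s)^{-ap/\beta}\,ds\leq C_u2^{aj}.
$$
For $t_j>t$ we simply use $\|\Delta_ju(t)\|_\infty\lesssim\|u(t)\|_\infty$. Summing, we find $\|u(t)\|_{B^{-a}_{\infty,q}}\leq C_u|\log(T-t)|^{1/q}$ near $T$. For such solutions, Theorem \ref{th:rate} therefore gives the exact order of growth.
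\end{remark}

\end{document}
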